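\documentclass[11pt,reqno]{amsart}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\rd}[1]{{}^{\vee}\!#1}
\newcommand{\ph}{\,?\,}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Hom}{\mathrm{Hom}}

\title[Quasi-Hopf and monadic cointegrals]
{A short proof of the correspondence between\\ quasi-Hopf and monadic cointegrals}
\author{Claude}
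\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berger, Gainutdinov and Runkel gave explicit bijections between the four types of
cointegrals on a finite-dimensional quasi-Hopf algebra $H$ and the cointegrals of four
central Hopf monads on the category of $H$-modules. We give a short proof of their theorem.
After a linear form $\lambda$ is replaced by the bilinear form $\lambda(ab)$, each
cointegral condition becomes an equation between module maps built on the regular and the
coregular module. The quasi-Hopf equation is then the monadic equation with its legs bent,
and the bending produces the explicit formulas.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Monadic cointegrals}

A right cointegral on a finite-dimensional Hopf algebra is a linear form $\lambda$ with
$\lambda(h_{(1)})h_{(2)}=\lambda(h)1$, and a left cointegral is its mirror image. A pivot
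$g$ gives two symmetrised versions, in which $1$ is replaced by $g^{\mp1}$.

Building on \cite{BV1,BV2,Sh}, Berger, Gainutdinov and Runkel \cite{BGR} expressed all four
notions through the category of modules. They consider four versions $A_1,\dots,A_4$ of the
central Hopf monad of a finite tensor category, and they call an $A_i$-module map
$\one\to A_i(D)$ a \emph{monadic cointegral}. Here $D$ is the distinguished invertible
object. For a Hopf algebra this returns exactly the four kinds of linear forms above.

\subsection{Application to quasi-Hopf algebras}

Let $H$ be a finite-dimensional quasi-Hopf algebra with modulus $\gamma$. Its cointegrals
were defined by Hausser and Nill \cite{HN}, and the $\gamma$-symmetrised ones in
\cite{SS,BGR1}. The object $A_i(D)$ can still be realised on $H^*$, but the two notions of
cointegral now differ by explicit factors. These involve the coevaluation element $\beta$ and
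the elements $\xi,\hat\xi,\vartheta,\hat\vartheta$ defined in \eqref{eq:elements}. We
reprove the main result of \cite{BGR}.

\begin{thm}[{\cite[Thm.~1.2]{BGR}}]\label{thm:intro}
For $i=1,\dots,4$, the map $\lambda\mapsto\lambda^{(i)}$ of Table~\ref{tab} is a linear
bijection from the cointegrals of type $i$ on $H$ to the monadic cointegrals for $A_i$.
In cases $1$ and $4$, $H$ is assumed to be pivotal.
\end{thm}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|l|l}
$i$ & cointegral of type $i$ & $\lambda^{(i)}(h)$\\ \hline
1 & right $\gamma$-symmetrised & $\lambda\big(S^{-1}(\beta)\,h\,S(\vartheta)\big)$\\
2 & right & $\lambda\big(S(\beta)\,h\,S^{-1}(\xi)\big)$\\
3 & left & $\lambda\big(S^{-2}(\beta)\,h\,S(\hat\xi)\big)$\\
4 & left $\gamma$-symmetrised & $\lambda\big(\beta\,h\,S^{-1}(\hat\vartheta)\big)$
\end{tabular}
\medskip
\caption{The four bijections.}\label{tab}
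\end{table}

Rows 1 and 4 are the formulas that are proved in \cite[App.~A.4]{BGR}. In Table~1 and
Theorem~4.4 of the arXiv text of \cite{BGR}, these two rows appear with $S$ and $S^{-1}$
interchanged. This is a misprint: Section~\ref{sec:example} gives a four-dimensional algebra
for which both interchanged formulas fail.

\subsection{Comparison to earlier approaches}

We know of two earlier proofs of results of this kind. Shibata and Shimizu \cite{SS} describe
the comonadic cointegrals of \cite{Sh} by passing through quasi-Hopf bimodules and
Yetter--Drinfeld modules. The proof in \cite{BGR} converts the action of $A_2$ into a coaction
of the central comonad, computes that coaction, and compares it with the coaction on the
quasi-Hopf bimodule $H^*$. The comparison takes a series of long calculations with the
coassociator and the Drinfeld twist, and the other three cases need further identities.

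Our proof uses only the rigidity of the module category. The map
$\Lambda\mapsto[(a,b)\mapsto\Lambda(ab)]$ embeds the coend $A_2(D)$ into a tensor product
$P^\vee\ot D\ot I$, where $P$ is the regular and $I$ the coregular module. Under this
embedding the monadic condition becomes one equation between string diagrams. A coend has no
legs that could be bent, but a tensor product does. Bending them gives the Hausser--Nill
equation, and a different bending gives the symmetrised equation when we start from $A_1$.
No comonads, quasi-Hopf bimodules or Yetter--Drinfeld modules occur. We never manipulate the
pentagon identity, and we need neither the closed form nor the cocycle identity of the
Drinfeld twist. The one property of cointegrals that we quote is their twisted symmetry
(Proposition~\ref{prop:sym}), on which \cite{BGR} also relies.

Several ingredients have earlier sources. Hausser and Nill characterise cointegrals by
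bilinear forms in \cite[Sec.~7]{HN}. The reading of the elements $p^{L,R},q^{L,R}$ as string
diagrams goes back to \cite{HN2}, and it is used in \cite{SS,BGR1} to interpret the
symmetrised equation as a partial trace property. From \cite{BGR} we take the definitions,
the spaces $\cX_i$ below, and the remark that the left cases are the right cases for
$H^{\cop}$. None of the lemmas of \cite{BGR} is used.

\subsection*{Outline of the paper}

Sections~\ref{sec:monadic} and~\ref{sec:qhopf} recall the two kinds of cointegrals.
Section~\ref{sec:main} proves the theorem, except that the evaluation of the string diagrams
on vectors is written out in Appendix~\ref{app}. Section~\ref{sec:example} contains the
example.

\subsection{Conventions}

We follow the conventions of \cite{BGR} and work over an algebraically closed field $k$. The
left dual $X^\vee$ and the right dual $\rd X$ come with morphisms
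\[
\ev_X\colon X^\vee X\to\one,\quad \coev_X\colon\one\to XX^\vee,\quad
\ev'_X\colon X\,\rd X\to\one,\quad \coev'_X\colon\one\to\rd X\,X .
\]
Juxtaposition of objects means tensor product, and an object also stands for its identity
morphism. In equations between morphisms we suppress the associators and the canonical
isomorphisms $Y^\vee X^\vee\cong(XY)^\vee$ and $\rd Y\,\rd X\cong\rd{(XY)}$, as coherence
allows. They are restored whenever we evaluate on vectors. The symbol ``?'' marks the
argument of a function.

\section{Monadic cointegrals}\label{sec:monadic}

Let $\cC$ be a finite tensor category, and let $D$ be the socle of the projective cover of
$\one$. For $i=1$ we assume that $\cC$ is pivotal and write $\pi_X\colon\rd X\to X^\vee$ for
the resulting isomorphism. To treat $i=1,2$ together, put
\[
X^\dagger=\rd X,\quad e_X=\ev_X\circ(\pi_X\ot X)\quad(i=1),\qquad\quad
X^\dagger=X^\vee,\quad e_X=\ev_X\quad(i=2).
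\]
The central monad is $A_i(V)=\int^{X}X^\dagger\ot(V\ot X)$, with universal dinatural
transformation $\iota(V)_X$. Its multiplication $\mu$ and its counit
$\epsilon\colon A_i(\one)\to\one$ are defined by
\begin{equation}\label{eq:mu}
\mu_V\circ\iota(A_iV)_Y\circ\big(Y^\dagger\ot\iota(V)_X\ot Y\big)=\iota(V)_{XY},
\qquad \epsilon\circ\iota(\one)_Y=e_Y .
\end{equation}
The monads
\[
A_3(V)=\int^X(X\ot V)\ot\rd X \qquad\text{and}\qquad A_4(V)=\int^X(X\ot V)\ot X^\vee
\]
are $A_2$ and $A_1$, respectively, for the reversed tensor product.

\begin{mydef}[{\cite[Sec.~2.4]{BGR}}]
A \emph{monadic cointegral for $A_i$} is a morphism $\Lambda\colon\one\to A_i(D)$ in $\cC$
such that $\mu_D\circ A_i(\Lambda)=\Lambda\circ\epsilon$.
\end{mydef}

\section{Cointegrals for quasi-Hopf algebras}\label{sec:qhopf}

\subsection{Conventions and definitions}

Let $(H,\Delta,\varepsilon,\Phi,S,\alpha,\beta)$ be a finite-dimensional quasi-Hopf algebra
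\cite{Dr}, with $(\Delta\ot\id)\Delta(h)\,\Phi=\Phi\,(\id\ot\Delta)\Delta(h)$ and
$\Psi=\Phi^{-1}$. We omit summation signs in $\Delta(h)=h_{(1)}\ot h_{(2)}$,
$\Phi=\Phi_1\ot\Phi_2\ot\Phi_3$ and so on, and we write $t_{21}=t_2\ot t_1$. As usual,
\begin{equation}\label{eq:pq}
\begin{aligned}
q^R&=\Psi_1\ot S^{-1}(\alpha\Psi_3)\Psi_2, &\qquad p^R&=\Phi_1\ot\Phi_2\beta S(\Phi_3),\\
q^L&=S(\Phi_1)\alpha\Phi_2\ot\Phi_3, & p^L&=\Psi_2S^{-1}(\Psi_1\beta)\ot\Psi_3 .
\end{aligned}
\end{equation}
The modulus is the character $\gamma$ with $\ell h=\gamma(h)\ell$ for every left integral
$\ell\in H$. Its inverse is $\gamma^{-1}=\gamma\circ S=\gamma\circ S^{-1}$. If $H$ is pivotal,
$g$ denotes the pivot, so that $S^2(h)=ghg^{-1}$.

Let $f$ be the Drinfeld twist, whose defining property is recalled below. The coopposite
quasi-Hopf algebra $H^{\cop}$ has the same modulus as $H$, and
\begin{equation}\label{eq:cop}
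\begin{gathered}
S^{\cop}=S^{-1},\qquad \beta^{\cop}=S^{-1}(\beta),\qquad g^{\cop}=g^{-1},\\
(p^L)^{\cop}=p^R_{21},\qquad f^{\cop}=(S^{-1}\ot S^{-1})(f),
\end{gathered}
\end{equation}
see \cite[Sec.~3]{BC} or \cite[Sec.~3]{BGR1}. The elements in Table~\ref{tab} are
\begin{equation}\label{eq:elements}
\begin{aligned}
\xi&=(\id\ot\gamma)(f^{-1}), &\qquad
\hat\xi&=\xi^{\cop}=(S^{-1}\ot\gamma^{-1})(f^{-1}),\\
\vartheta&=(\gamma^{-1}\ot S^{-1})(p^L), &
\hat\vartheta&=\vartheta^{\cop}=(S\ot\gamma^{-1})(p^R).
\end{aligned}
\end{equation}

\subsection{Modules}

From now on $\cC$ is the category of finite-dimensional left $H$-modules. The associator
$X(YZ)\to(XY)Z$ is the action of $\Phi$. Both duals of $X$ live on $X^*$, with
$h\phi=\phi(S(h)\ph)$ on $X^\vee$ and $h\phi=\phi(S^{-1}(h)\ph)$ on $\rd X$. The dual of a
morphism is its transpose. For dual bases $x_m,x^m$,
\begin{align*}
\ev_X(\phi\ot x)&=\phi(\alpha x), & \coev_X(1)&=\textstyle\sum_m\beta x_m\ot x^m,\\
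\ev'_X(x\ot\phi)&=\phi(S^{-1}(\alpha)x), &
\coev'_X(1)&=\textstyle\sum_m x^m\ot S^{-1}(\beta)x_m .
\end{align*}
In the pivotal case $\pi_X(\phi)=\phi(g^{-1}\ph)$. The canonical isomorphisms
$Y^\vee X^\vee\to(XY)^\vee$ and $\rd Y\,\rd X\to\rd{(XY)}$ send $\eta\ot\phi$ to
\begin{equation}\label{eq:can}
(\phi\ot\eta)(f\ph)\qquad\text{and}\qquad(\phi\ot\eta)(f^r\ph),
\qquad\text{where } f^r=(S^{-1}\ot S^{-1})(f_{21}).
\end{equation}
The first formula characterises $f$, and the second is the first one for $H^{\cop}$.

Let $C$ be the module $k$ with character $\gamma$. Then $D=C^\vee$ is $k$ with character
$\gamma^{-1}$ \cite[Prop.~6.5.5]{EGNO}, and $\rd D=C$. The monads are realised as in
\cite[Sec.~3.3]{BGR}: for $i=1,2$ we have $A_i(V)=H^*\ot V$ as a vector space,
\begin{equation}\label{eq:iota}
\iota(V)_X(\phi\ot v\ot x)=\phi(\ph x)\ot v ,
\end{equation}
and the action of $H$ is the one that makes these maps $H$-linear. Note that $\iota(V)_X$ is
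surjective when $X$ is the regular module. For $i=3,4$ the same formula is used with the
three inputs in reverse order. Thus $A_i(D)=H^*$ in all four cases.

\subsection{Cointegrals}

Put $V^r=(S\ot S)(p^L_{21})\,f$ and $U^r=(f^r)^{-1}(S^{-1}\ot S^{-1})(q^L_{21})$. These are
the flips of the elements $\mathsf V^{\cop}$ and $\mathsf U^{\cop}$ of \cite{BGR}.

\begin{mydef}[\cite{HN,BC,BGR1}]
A form $\lambda\in H^*$ is a \emph{right $\gamma$-symmetrised cointegral} (type 1),
respectively a \emph{right cointegral} (type 2), if for all $h\in H$
\begin{align}
(\lambda\ot\id)\big(q^R\Delta(h)p^R\big)
 &=\gamma(\Phi_1)\,\lambda(\Phi_2h)\;g^{-1}S(\Phi_3),\tag{C1}\label{C1}\\
(\lambda\ot\id)\big(V^r\Delta(h)U^r\big)
 &=\gamma(\Psi_3)\,\lambda\big(hS^{-1}(\Psi_2)\big)\;\Psi_1 .\tag{C2}\label{C2}
\end{align}
The \emph{left cointegrals} (type 3) and the \emph{left $\gamma$-symmetrised cointegrals}
(type 4) are the cointegrals of types 2 and 1, respectively, on $H^{\cop}$.
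\end{mydef}

Define subspaces of $H^*$ by the following conditions, imposed for all $c,h\in H$:
\begin{align*}
\cX_1&=\big\{\lambda : \gamma(c_{(1)})\,\lambda(c_{(2)}h)=\lambda(hc)\big\},\\
\cX_2&=\big\{\lambda : \gamma(c_{(2)})\,\lambda\big(hS^{-1}(c_{(1)})\big)
      =\lambda(S(c)h)\big\}.
\end{align*}
Let $\cX_3$ and $\cX_4$ be the spaces $\cX_2$ and $\cX_1$ of $H^{\cop}$. We quote the twisted
symmetry of cointegrals from \cite[Lem.~5.1]{HN} for $i=2,3$, and from
\cite[Lem.~3.7 and (3.44)]{BGR1} for $i=1,4$.

\begin{prop}\label{prop:sym}
Every cointegral of type $i$ lies in $\cX_i$.
\end{prop}

\section{Main Theorem}\label{sec:main}

By Proposition~\ref{prop:sym}, the following statement implies Theorem~\ref{thm:intro}.

\begin{thm}\label{thm:main}
Let $i\in\{1,2,3,4\}$, and let $H$ be pivotal if $i=1$ or $4$. The map
$\lambda\mapsto\lambda^{(i)}$ restricts to an isomorphism $\cX_i\to\cC(\one,A_i(D))$. A form
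$\lambda\in\cX_i$ is a cointegral of type $i$ if and only if $\lambda^{(i)}$ is a monadic
cointegral for $A_i$.
\end{thm}

The proof has three steps. We write the monadic condition without coends, we bend the legs of
the resulting equation, and we evaluate on vectors. Until Section~\ref{sec:proof} we take
$i\in\{1,2\}$.

\subsection{The monadic equation without coends}

Let $P=H$ be the regular module, and let $I=H^*$ with $c\psi=\psi(\ph c)$. We identify $I^*$
with $H$. Each of the vector spaces
\[
P^\dagger\ot(D\ot I),\qquad \Hom_k(C\ot P,I),\qquad \Hom_k(\rd I\ot C,P^\vee)
\]
is then the space of bilinear forms $B(a,b)$ on $H$, where $a\in P$ and $b\in I^*$. Call $B$
\emph{associative} if $B(ac,b)=B(a,cb)$ for all $a,b,c$. Equivalently, $B(a,b)=\lambda(ab)$
for a unique $\lambda\in H^*$.

For a module $Y$ with dual bases $y_n,y^n$, define
\begin{equation}\label{eq:rs}
\begin{aligned}
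r_n&\colon P\to P\ot Y, &\qquad r_n(a)&=a_{(1)}\ot a_{(2)}y_n,\\
s_n&\colon I\ot Y\to I, & s_n(\psi\ot y)(b)&=\psi(b_{(1)})\,y^n(b_{(2)}y).
\end{aligned}
\end{equation}
These maps are $H$-linear because $\Delta$ is multiplicative.

\begin{lemma}\label{lem:monadic}
The map $j\colon A_i(D)\to P^\dagger\ot(D\ot I)$, $j(\Lambda)(a,b)=\Lambda(ab)$, is an
injective morphism in $\cC$. A morphism $\Lambda\colon\one\to A_i(D)$ is a monadic cointegral
if and only if $\omega=j\circ\Lambda$ satisfies, for all $Y\in\cC$,
\begin{equation}\tag{M}\label{M}
\sum_n\,(r_n^\dagger\ot D\ot s_n)\circ(Y^\dagger\ot\omega\ot Y)=\omega\circ e_Y .
\end{equation}
\end{lemma}

\begin{proof}
Injectivity is clear. For a module $X$ with dual bases $x_m,x^m$, consider the morphisms
$u_m\colon P\to X$, $a\mapsto ax_m$, and $v_m\colon X\to I$, $x\mapsto x^m(\ph x)$. Since
$\phi(abx)=\sum_m\phi(ax_m)\,x^m(bx)$, formula \eqref{eq:iota} gives
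\begin{equation}\label{eq:jiota}
j\circ\iota(D)_X=\sum_m u_m^\dagger\ot D\ot v_m .
\end{equation}
For $X=P$ the map $\iota(D)_X$ is surjective, so $j$ is $H$-linear.

The morphisms $u$ and $v$ that belong to the basis $x_m\ot y_n$ of $XY$ are
$(u_m\ot Y)\circ r_n$ and $s_n\circ(v_m\ot Y)$. Applying \eqref{eq:jiota} to $XY$ and to $X$,
we get
\[
j\circ\iota(D)_{XY}=\sum_n\,(r_n^\dagger\ot D\ot s_n)\circ
\big(Y^\dagger\ot(j\circ\iota(D)_X)\ot Y\big).
\]
Substitute \eqref{eq:mu} on the left, take $X=P$, and cancel the surjection
$Y^\dagger\ot\iota(D)_P\ot Y$. This leaves
\[
j\circ\mu_D\circ\iota(A_iD)_Y=\sum_n\,(r_n^\dagger\ot D\ot s_n)\circ(Y^\dagger\ot j\ot Y).
\]
Therefore \eqref{M} is the equation $\mu_D\circ A_i(\Lambda)=\Lambda\circ\epsilon$, composed
with $j$ on the left and with $\iota(\one)_Y$ on the right. The claim follows because $j$ is
injective and the maps $\iota(\one)_Y$ are jointly surjective.
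\end{proof}

\subsection{Bending the legs}

Rigidity gives linear bijections $\theta\mapsto\omega_\theta$ onto
$\cC(\one,P^\dagger DI)$:
\begin{align*}
i=1:&&\theta&\in\cC(CP,\,I), & \omega_\theta&=(\rd P\ot\theta')\circ\coev'_P,\\
i=2:&&\theta&\in\cC(\rd I\,C,\,P^\vee), & \omega_\theta&=(\theta\ot DI)\circ\coev'_{DI}.
\end{align*}
In the first line, $\theta'\colon P\to DI$ is defined by
\begin{equation}\label{eq:thetaprime}
C\ot\theta'=(\coev_C\ot I)\circ\theta .
\end{equation}
The map $\theta\mapsto\theta'$ is bijective, since $C\ot-$ is an equivalence and
$\coev_C\colon\one\to CD$ is invertible. We also bend the $Y$-legs of $r_n$ and $s_n$:
\begin{align*}
\tilde r_n&=(P\ot\ev'_Y)\circ(r_n\ot\rd Y) &&\colon\ P\,\rd Y\to P,\\
\tilde s_n&=(s_n\ot Y^\vee)\circ(I\ot\coev_Y) &&\colon\ I\to I\,Y^\vee,\\
\bar r_n&=(Y\ot r_n^\vee)\circ(\coev_Y\ot P^\vee) &&\colon\ P^\vee\to Y P^\vee,\\
\bar s_n&=(\ev'_Y\ot\rd I)\circ(Y\ot\rd{s_n}) &&\colon\ Y\,\rd I\to\rd I .
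\end{align*}

\begin{lemma}\label{lem:bend}
For $i=1$ and $i=2$ respectively, $\omega_\theta$ satisfies \eqref{M} if and only if
\begin{align}
\sum_n\tilde s_n\circ\theta\circ(C\ot\tilde r_n)&=\theta\ot\pi_Y,\tag{B1}\label{B1}\\
\sum_n\bar r_n\circ\theta\circ(\bar s_n\ot C)&=Y\ot\theta .\tag{B2}\label{B2}
\end{align}
\end{lemma}

\begin{proof}
Let $i=1$. By the definition of the dual morphism,
$\ev'_P\circ(P\ot\rd{r_n})=\ev'_P\circ(\tilde r_n\ot\rd P)$. Hence the bijection
$\cC(\rd Y\,Y,\rd P\,DI)\cong\cC(P\,\rd Y,DI\,Y^\vee)$ given by $\ev'_P$ and $\coev_Y$ turns
\eqref{M} into
\[
\sum_n\,(D\ot\tilde s_n)\circ\theta'\circ\tilde r_n=\theta'\ot\pi_Y .
\]
Tensor on the left with $C$, use \eqref{eq:thetaprime}, and cancel $\coev_C$. These steps are
reversible, and the result is \eqref{B1}.

Let $i=2$. The bijection $\cC(Y^\vee Y,P^\vee DI)\cong\cC(Y,YP^\vee DI)$ given by $\coev_Y$
turns \eqref{M} into
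\[
\sum_n\,(\bar r_n\ot D\ot s_n)\circ(\omega_\theta\ot Y)=Y\ot\omega_\theta .
\]
By the definition of the dual morphism,
$(\rd I\ot s_n)\circ(\coev'_I\ot Y)=(\bar s_n\ot I)\circ(Y\ot\coev'_I)$. Moreover
$\coev'_{DI}=(\rd I\ot\coev'_D\ot I)\circ\coev'_I$. So the two sides of the last display are
the images of the two sides of \eqref{B2} under the bijection
$\varphi\mapsto(\varphi\ot DI)\circ(Y\ot\coev'_{DI})$.
\end{proof}

\subsection{Relation to quasi-Hopf cointegrals}

It remains to insert the formulas of Section~\ref{sec:qhopf}. This is done in
Appendix~\ref{app}, with the following outcome.

\begin{prop}\label{prop:eval}
\leavevmode
\begin{enumerate}
\item For every morphism $\theta$,
\[
\omega_\theta(a,b)=
\begin{cases}
\theta\big(S^{-1}(\beta)a,\;b\,S(\vartheta)\big), & i=1,\\[2pt]
\theta\big(S(\beta)a,\;b\,S^{-1}(\xi)\big), & i=2.
\end{cases}
\]
\item The associative form $\theta(a,b)=\lambda(ab)$ is a morphism if and only if
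$\lambda\in\cX_i$. In that case $\theta$ satisfies \textup{(B$i$)} for all $Y$ if and only if
$\lambda$ satisfies \textup{(C$i$)}.
\end{enumerate}
\end{prop}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $i\in\{1,2\}$. For $c\in H$, the maps $a\mapsto ac$ and $\psi\mapsto\psi(c\ph)$ are
endomorphisms of $P$ and of $I$. So if $\theta$ is a morphism, then so are the forms
$\theta(ac,b)$ and $\theta(a,cb)$. By Proposition~\ref{prop:eval}\,(1), the bijection
$\theta\mapsto\omega_\theta$ sends them to $\omega_\theta(ac,b)$ and $\omega_\theta(a,cb)$.
Hence $\theta$ is associative if and only if $\omega_\theta$ is.

The associative morphisms $\theta$ are the elements $\lambda$ of $\cX_i$, by
Proposition~\ref{prop:eval}\,(2). The associative morphisms $\omega$ are the elements of
$\cC(\one,A_i(D))$, by Lemma~\ref{lem:monadic}. We thus have an isomorphism
$\cX_i\to\cC(\one,A_i(D))$, and by Proposition~\ref{prop:eval}\,(1) it is
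$\lambda\mapsto\lambda^{(i)}$. Proposition~\ref{prop:eval}\,(2), Lemma~\ref{lem:bend} and
Lemma~\ref{lem:monadic} now give, in this order,
\[
(\mathrm Ci)\iff(\mathrm Bi)\text{ for all }Y\iff(\mathrm M)\text{ for all }Y
\iff\lambda^{(i)}\text{ is a monadic cointegral}.
\]

Finally, the category of $H^{\cop}$-modules is $\cC$ with the reversed tensor product, and it
has the same object $D$. Its monads $A_2$ and $A_1$, with the realisation \eqref{eq:iota},
are the monads $A_3$ and $A_4$ of $\cC$. By \eqref{eq:cop} and \eqref{eq:elements}, rows 2
and 1 of Table~\ref{tab} for $H^{\cop}$ are rows 3 and 4 for $H$. So cases 3 and 4 are cases
2 and 1 for $H^{\cop}$.\qed

\begin{rmrk}
Theorems 4.1 and 4.4 of \cite{BGR} are worded as equivalences for $\lambda\in H^*$, while
their proofs treat $\lambda\in\cX_i$, as we do. The equivalence holds on all of $H^*$ exactly
when $\beta$ is invertible. Indeed, the four elements \eqref{eq:elements} are invertible (for
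$\vartheta$ see \eqref{eq:Stheta}), so $\lambda\mapsto\lambda^{(i)}$ is injective on $H^*$ if
and only if $\beta$ is invertible. If the map is injective, Theorem~\ref{thm:intro} gives the
equivalence. If it is not, adding a non-zero element of its kernel to a cointegral produces a
form that has the same image and is not a cointegral.
\end{rmrk}

\section{Example}\label{sec:example}

We show that $S$ and $S^{-1}$ cannot be interchanged in rows 1 and 4 of Table~\ref{tab}. Let
$\operatorname{char}k\neq2$. Sweedler's Hopf algebra is generated by $K$ and $E$, with
\[
K^2=1,\quad E^2=0,\quad KE=-EK,\quad \Delta_0(K)=K\ot K,\quad\Delta_0(E)=E\ot1+K\ot E .
\]
It is pivotal, $S^2(E)=-E$, and its modulus is given by $\gamma(K)=-1$, $\gamma(E)=0$. Put
$e=(1-K)/2$, and let $H$ be the twist of this Hopf algebra by $F=1\ot1+E\ot e$. Then $H$ is a
pivotal quasi-Hopf algebra with the same $S$ and the same $\gamma=\gamma^{-1}$, and
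\[
\Phi=(F\ot1)\,(\Delta_0\ot\id)(F)\,(\id\ot\Delta_0)(F^{-1})\,(1\ot F^{-1}),\qquad
\beta=F_1S(F_2)=1+Ee .
\]
From $(\gamma\ot\id)(F)=1$, $(\id\ot\gamma)(F)=1+E$ and $\gamma(\beta)=1$ we obtain
\[
S(\vartheta)=(\gamma\ot\gamma\ot\id)(\Psi)=1,\qquad
S^{-1}(\hat\vartheta)=(\id\ot\gamma\ot\gamma)(\Phi)=(1+E)^2=1+2E .
\]
The $\gamma$-symmetrised cointegrals of either type form a one-dimensional space, spanned by
a non-degenerate form $\lambda$; see \cite[Thm.~4.3]{HN} and \cite[Lem.~3.7]{BGR1}. By
Theorem~\ref{thm:intro}, the monadic cointegrals for $A_1$ and for $A_4$ are the multiples of
\[
\lambda\big(S^{-1}(1+Ee)\ph\big)\qquad\text{and}\qquad\lambda\big(\beta\ph(1+2E)\big),
\]
respectively, with $\lambda$ of the corresponding type. The interchanged formulas
$\lambda(S(\beta)\ph S^{-1}(\vartheta))$ and $\lambda(\beta\ph S(\hat\vartheta))$ give instead
\[
\lambda\big(S^{-1}(1-Ee)\ph\big)\qquad\text{and}\qquad\lambda\big(\beta\ph(1-2E)\big).
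\]
Since $\lambda$ is non-degenerate and $\beta$ is invertible, neither of these is a monadic
cointegral.

\appendix
\section{Proof of Proposition~\ref{prop:eval}}\label{app}

\subsection{Part (1)}

Let $i=1$. The morphism $I\to(CD)I\to C(DI)$ in \eqref{eq:thetaprime} is the action of
\begin{equation}\label{eq:Stheta}
\gamma(\Psi_1\beta)\,\gamma^{-1}(\Psi_2)\,\Psi_3=\gamma^{-1}(p^L_1)\,p^L_2=S(\vartheta).
\end{equation}
So $\theta'(a,b)=\theta(a,bS(\vartheta))$. The formula for $\coev'_P$ gives
$\omega_\theta(a,b)=\theta'(S^{-1}(\beta)a,b)$, as claimed.

Let $i=2$. For dual bases $z_m,z^m$ of $DI$ we have
\[
\coev'_{DI}(1)=\sum_m z^m\ot S^{-1}(\beta)z_m=\sum_m\beta z^m\ot z_m .
\]
The element $(f^r)^{-1}$ acts on $D\ot I$ as
$(\gamma^{-1}\ot\id)\big((f^r)^{-1}\big)=S^{-1}(\xi)$. By \eqref{eq:can}, the canonical map
$\rd{(DI)}\to\rd I\,C$ is therefore $b\mapsto bS^{-1}(\xi)$. This map and $\theta$ commute
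with the action of $\beta$, and $\beta$ acts on $P^\vee$ by $\phi\mapsto\phi(S(\beta)\ph)$.
Hence $\omega_\theta(a,b)=\theta(S(\beta)a,bS^{-1}(\xi))$.

\subsection{Part (2)}

An element $c$ acts on $CP$ by $a\mapsto\gamma(c_{(1)})c_{(2)}a$, and on $\rd I\,C$ by
$b\mapsto\gamma(c_{(2)})\,bS^{-1}(c_{(1)})$. So $H$-linearity of $\theta(a,b)=\lambda(ab)$ is
the condition that defines $\cX_i$, at $h=ab$.

Each of $\tilde r_n,\tilde s_n,\bar r_n,\bar s_n$ contains one (co)evaluation and one
associator. By the definitions \eqref{eq:pq}, these combine to the following maps, where
$\eta\in Y^*$ and $\phi\in X^*$:
\begin{align*}
(XY)\,\rd Y&\to X, & x\ot y\ot\eta&\mapsto\eta(q^R_2y)\,q^R_1x,\\
X&\to(XY)Y^\vee, & x&\mapsto\textstyle\sum_m p^R_1x\ot p^R_2y_m\ot y^m,\\
X^\vee&\to Y(Y^\vee X^\vee), &
\phi&\mapsto\textstyle\sum_m S(p^L_1)y_m\ot y^m\ot\phi\big(S(p^L_2)\ph\big),\\
Y(\rd Y\,\rd X)&\to\rd X, &
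y\ot\eta\ot\phi&\mapsto\eta\big(S^{-1}(q^L_1)y\big)\,\phi\big(S^{-1}(q^L_2)\ph\big).
\end{align*}
In the last two lines, the isomorphisms \eqref{eq:can} contribute the factors $f$ and
$(f^r)^{-1}$ that complete $V^r$ and $U^r$. Identify $I\ot Y^*=(H\ot Y)^*$ and
$Y\ot P^*=\Hom_k(H,Y)$. Inserting \eqref{eq:rs}, we get
\begin{align*}
\tilde r_n(a\ot\eta)&=\eta(q^R_2a_{(2)}y_n)\;q^R_1a_{(1)}, &
\tilde s_n(\psi)(b\ot y)&=\psi(b_{(1)}p^R_1)\;y^n(b_{(2)}p^R_2y),\\
\bar r_n(\phi)(a)&=\phi(V^r_1a_{(1)})\;V^r_2a_{(2)}y_n, &
\bar s_n(y\ot b)&=y^n(b_{(2)}U^r_2y)\;b_{(1)}U^r_1 .
\end{align*}

Evaluate \eqref{B1} on $a\ot\eta\in C(P\,\rd Y)$ and pair the result with $b\ot y$. The sum
over $n$ contracts $y_n$ with $y^n$, and the right side acquires the associator $\Phi$. We
obtain
\[
\lambda(q^R_1a_{(1)}b_{(1)}p^R_1)\;\eta(q^R_2a_{(2)}b_{(2)}p^R_2\,y)
=\gamma(\Phi_1)\,\lambda(\Phi_2ab)\;\eta\big(S^{-1}(\Phi_3)g^{-1}y\big).
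\]
Note that $S^{-1}(\Phi_3)g^{-1}=g^{-1}S(\Phi_3)$.

Evaluate \eqref{B2} on $y\ot b\in(Y\,\rd I)C$ and then at $a$. This time the right side
acquires $\Psi$, and we obtain
\[
\lambda(V^r_1a_{(1)}b_{(1)}U^r_1)\;V^r_2a_{(2)}b_{(2)}U^r_2\,y
=\gamma(\Psi_3)\,\lambda\big(ab\,S^{-1}(\Psi_2)\big)\;\Psi_1y .
\]

In both cases, (B$i$) says that the two sides of (C$i$) at $h=ab$ act in the same way on $Y$.
Thus (C$i$) implies (B$i$) for all $Y$. The converse follows by taking $b=1$ and the faithful
module $Y=P$.\qed

\begin{thebibliography}{EGNO}

\bibitem[BC]{BC} D.~Bulacu, S.~Caenepeel,
\emph{On integrals and cointegrals for quasi-Hopf algebras},
J.~Algebra \textbf{351} (2012) 390--425, arXiv:1103.2263.

\bibitem[BGR]{BGR} J.~Berger, A.\,M.~Gainutdinov, I.~Runkel,
\emph{Monadic cointegrals and applications to quasi-Hopf algebras},
J.~Pure Appl.\ Algebra \textbf{225} (2021) 106678, arXiv:2003.13307.
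Our references are to the arXiv text.

\bibitem[BGR1]{BGR1} J.~Berger, A.\,M.~Gainutdinov, I.~Runkel,
\emph{Modified traces for quasi-Hopf algebras},
J.~Algebra \textbf{548} (2020) 96--119, arXiv:1812.10445.

\bibitem[BV1]{BV1} A.~Brugui\`eres, A.~Virelizier,
\emph{Hopf monads}, Adv.\ Math.\ \textbf{215} (2007) 679--733.

\bibitem[BV2]{BV2} A.~Brugui\`eres, A.~Virelizier,
\emph{Quantum double of Hopf monads and categorical centers},
Trans.\ Amer.\ Math.\ Soc.\ \textbf{364} (2012) 1225--1279.

\bibitem[Dr]{Dr} V.\,G.~Drinfeld,
\emph{Quasi-Hopf algebras}, Leningrad Math.~J.\ \textbf{1} (1990) 1419--1457.

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik,
\emph{Tensor categories}, Math.\ Surveys Monogr.\ \textbf{205}, Amer.\ Math.\ Soc., 2015.

\bibitem[HN]{HN} F.~Hausser, F.~Nill,
\emph{Integral theory for quasi-Hopf algebras}, arXiv:math/9904164.

\bibitem[HN2]{HN2} F.~Hausser, F.~Nill,
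\emph{Doubles of quasi-quantum groups}, Comm.\ Math.\ Phys.\ \textbf{199} (1999) 547--589.

\bibitem[Sh]{Sh} K.~Shimizu,
\emph{Integrals for finite tensor categories},
Algebr.\ Represent.\ Theory \textbf{22} (2019) 459--493, arXiv:1702.02425.

\bibitem[SS]{SS} T.~Shibata, K.~Shimizu,
\emph{Categorical aspects of cointegrals on quasi-Hopf algebras},
J.~Algebra \textbf{564} (2020) 353--411, arXiv:1812.03439.

\end{thebibliography}

\end{document}
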